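\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\CC{\mathcal C}
\newcommand\DD{\mathcal D}
\newcommand\FF{\mathcal F}
\newcommand\ot{\otimes}
\newcommand\du{^{\vee}}
\newcommand\bidu{^{\vee\vee}}
\newcommand\inv{^{-1}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\db{\mathrm{db}}
\newcommand\bdb{\overline{\mathrm{db}}}
\newcommand\FS{\mathrm{FS}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ptrl{\operatorname{ptr}^{\ell}}
\newcommand\ptrr{\operatorname{ptr}^{r}}

\title{Higher Frobenius-Schur Indicators via Two Commuting Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
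We give a short proof of the theorem of Ng and Schauenburg that the higher Frobenius-Schur indicators of a linear pivotal category are invariants with values in the cyclotomic integers. The rotation of $\CC(I,V^{\ot n})$ turns one of two commuting operations into the other, and the $n$-th powers of these operations agree. Neither strictification nor graphical calculus is used. For semisimple categories, the naturality of the Frobenius-Schur endomorphisms and the trace formula for the indicators follow from one further identity.
\end{abstract}

\maketitle

\section*{Introduction}

The $n$-th Frobenius-Schur indicator of a character $\chi$ of a finite group is the average of $\chi(g^n)$ over the group. Linchenko and Montgomery \cite{LM} extended this notion to modules over semisimple Hopf algebras. Kashina, Sommerh\"auser and Zhu \cite{KSZ} described the indicator of such a module $V$ as the trace of a cyclic permutation of the invariants in $V^{\ot n}$.

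In a pivotal category $\CC$ the permutation is replaced by a rotation $E_V^{(n)}$ of $\CC(I,V^{\ot n})$, considered earlier by Gelfand and Kazhdan \cite{GK}. Ng and Schauenburg \cite{NS} defined the indicators $\nu_{n,r}(V)$ as the traces of its powers. They proved that pivotal equivalences preserve the rotation and that $(E_V^{(n)})^n=\id$, so that the indicators are invariants and are cyclotomic integers \cite[Proposition 4.3, Corollary 4.4, Theorem 5.1]{NS}. In the present paper we give a simpler proof of these statements under the same hypotheses.

The proof in \cite{NS} first replaces $\CC$ by a strict pivotal category, as in \cite{BW}, and shows that this does not affect the rotation. It then verifies graphically a composition law: rotating $U$ and then $V$ is the same as rotating the block $U\ot V$. The later proofs known to us also use this law. The briefest is that of Turaev and Virelizier \cite[Lemma 2.1]{TV}. They work in a strict monoidal category and take as axioms that the left and right duality functors agree, both on morphisms and as monoidal functors. For the equivalence of these axioms with the usual definition they refer to Maltsiniotis \cite{Ma}. Boyarchenko and Drinfeld \cite[\S5]{BD} turn the law into a definition, and prove its equivalence with the usual one for Grothendieck-Verdier categories.

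We need neither those axioms nor the composition law, and we never rotate more than one tensor factor. Let $\lambda$ and $\rho$ be the operations that bend an input of a morphism into an output, on the left and on the right respectively. They commute, because they act on opposite sides, and $E\lambda=\rho$. Hence
\[E^n\lambda^n=\rho^n .\]
Now $\lambda^n$ sends the dual of $f\colon I\to V^{\ot n}$ to $f$, while $\rho^n$ sends it to $j\inv f\bidu$, where $j$ is the pivotal structure. These are equal by naturality of $j$. Invariance is proved independently, from the formula $E\lambda=\rho$.

The ingredients are standard. The operations $\lambda$ and $\rho$ are the usual Frobenius reciprocity maps (cf.\ \cite{Ya}), and the formula $E\lambda=\rho$ is a form of \cite[Lemma 3.4]{NS}. That a full turn produces a double dual is also familiar (cf.\ \cite{Sh}). Our contribution is to reduce the theorem to the commutation of $\lambda$ and $\rho$.

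We also recover the results of \cite[Theorem 7.6, Proposition 7.7]{NS} on the Frobenius-Schur endomorphisms. The trace computation is an algebraic version of the pictures in \cite{NS}. For naturality, their graphical induction is replaced by the classical observation that only constant words contribute to the trace of a cyclic permutation. We do not revisit the pseudo-unitary case or the generalized endomorphisms treated there.

Section 1 fixes conventions, and Section 2 recalls the indicators and rewrites the rotation. Invariance is proved in Section 3, and the theorem on the order of the rotation in Section 4. Section 5 deals with the Frobenius-Schur endomorphisms. Beyond the elementary properties of duals, the proofs use only coherence for monoidal categories and functors.

\section{Preliminaries}

Our conventions are those of \cite{NS}. The unit object $I$ is strict. A monoidal functor $(\FF,\xi)$ satisfies $\FF(I)=I$ and has structure isomorphisms $\xi\colon\FF(V)\ot\FF(W)\to\FF(V\ot W)$. The name of an object also denotes its identity morphism. We put $V^{\ot0}=I$ and $V^{\ot n}=V\ot V^{\ot(n-1)}$. In a $k$-linear monoidal category, morphism spaces are finite-dimensional and the tensor product is bilinear.

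Associativity isomorphisms are omitted from computations within one category, since by Mac Lane's coherence theorem \cite{ML} all formal ways of restoring them agree. They are not omitted in Section 3, where two categories are compared.

Let $\CC$ be rigid: each object $V$ has a chosen left dual $V\du$, with $\ev_V\colon V\du\ot V\to I$ and $\db_V\colon I\to V\ot V\du$. We take $I\du=I$ and $\ev_I=\db_I=\id$. The map
\[A\colon\CC(I,V\ot W)\to\CC(V\du,W),\qquad A(f)=(\ev_V\ot W)(V\du\ot f),\]
is bijective, with $A\inv(a)=(V\ot a)\db_V$. The dual of $g\colon V\to W$ is determined by either of the equations
\begin{equation}\label{dual}
(W\ot g\du)\db_W=(g\ot V\du)\db_V,\qquad \ev_V(g\du\ot V)=\ev_W(W\du\ot g),
\end{equation}
and the duality functor is fully faithful.

For $X=V_1\ot\dots\ot V_n$ and $Y=V_n\du\ot\dots\ot V_1\du$, define the nested coevaluation $I\to X\ot Y$ by $c(V_1)=\db_{V_1}$ and
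\[c(V_1,\dots,V_n)=\bigl(V_1\ot c(V_2,\dots,V_n)\ot V_1\du\bigr)\db_{V_1}.\]
It exhibits $Y$ as a dual of $X$. This construction, and the same one for the sequence $V_n\du,\dots,V_1\du$, give unique isomorphisms $\zeta\colon Y\to X\du$ and $\zeta'\colon V_1\bidu\ot\dots\ot V_n\bidu\to Y\du$ with
\begin{equation}\label{zeta}
(X\ot\zeta)\,c(V_1,\dots,V_n)=\db_X,\qquad (Y\ot\zeta')\,c(V_n\du,\dots,V_1\du)=\db_Y .
\end{equation}
For $n=2$, the maps $\zeta$ are by definition the monoidal structure of $(-)\du$. The recursion for $c$ shows that for general $n$ they are its iterates. Therefore $(\zeta\inv)\du\zeta'$ is the iterated structure map of the composite functor $(-)\bidu$.

A \emph{pivotal structure} is a monoidal natural isomorphism $j_V\colon V\to V\bidu$. Being monoidal means that $j_I=\id$ and
\begin{equation}\label{mon}
\zeta\du j_X=\zeta'(j_{V_1}\ot\dots\ot j_{V_n}).
\end{equation}
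We abbreviate $\bdb_V=(V\du\ot j_V\inv)\db_{V\du}\colon I\to V\du\ot V$.

A monoidal functor $(\FF,\xi)$ between rigid categories takes duals to duals. So there are unique isomorphisms $\tilde\xi_V\colon\FF(V\du)\to\FF(V)\du$ with
\begin{equation}\label{Fdb}
\xi\inv\FF(\db_V)=(\FF(V)\ot\tilde\xi_V\inv)\db_{\FF(V)}.
\end{equation}
If both categories are pivotal, $\FF$ \emph{preserves the pivotal structure} when
\begin{equation}\label{Fpiv}
(\tilde\xi_V)\du j_{\FF(V)}=\tilde\xi_{V\du}\FF(j_V)\qquad\text{for all }V.
\end{equation}

\section{Higher Frobenius-Schur indicators}

Let $\CC$ be a pivotal category.

\begin{defn}[{\cite[Definition 3.1]{NS}}]
The bijection $E_{VW}\colon\CC(I,V\ot W)\to\CC(I,W\ot V)$ is given by
\[E_{VW}(f)=A\inv\bigl(j_V\inv A(f)\du\bigr).\]
For $n\ge1$ let $\Phi^{(n)}\colon V^{\ot(n-1)}\ot V\to V^{\ot n}$ be the rebracketing isomorphism, and put $E_V^{(n)}(f)=\Phi^{(n)}E_{V,V^{\ot(n-1)}}(f)$ for $f\in\CC(I,V^{\ot n})$. If $\CC$ is $k$-linear, the \emph{Frobenius-Schur indicators} of $V$ are
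\[\nu_{n,r}(V)=\Tr\bigl((E_V^{(n)})^r\bigr)\quad(r\in\mathbb Z),\qquad \nu_n(V)=\nu_{n,1}(V).\]
\end{defn}

\begin{lem}\label{rule}
For every $a\colon V\du\to W$,
\[E_{VW}\bigl((V\ot a)\db_V\bigr)=(a\ot V)\bdb_V .\]
\end{lem}
\begin{proof}
The left side is $(W\ot j_V\inv a\du)\db_W$, which is $(a\ot j_V\inv)\db_{V\du}$ by \eqref{dual}.
\end{proof}

This formula determines $E_{VW}$ and contains no associativity isomorphism. It also shows that $E_{VW}$ is natural in $W$, and hence compatible with any rebracketing of $W$.

\section{Invariance}

For a monoidal functor $(\FF,\xi)$, define $\xi^{(n)}\colon\FF(V^{\ot n})\to\FF(V)^{\ot n}$ by $\xi^{(0)}=\id$ and $\xi^{(n)}=(\FF(V)\ot\xi^{(n-1)})\xi\inv$.

\begin{prop}\label{inv}
Let $(\FF,\xi)\colon\CC\to\DD$ preserve the pivotal structure. Then
\begin{align*}
\xi\inv\FF\bigl(E_{VW}(f)\bigr)&=E_{\FF(V),\FF(W)}\bigl(\xi\inv\FF(f)\bigr)&&\text{for }f\colon I\to V\ot W,\\
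\xi^{(n)}\FF\bigl(E_V^{(n)}(f)\bigr)&=E_{\FF(V)}^{(n)}\bigl(\xi^{(n)}\FF(f)\bigr)&&\text{for }f\colon I\to V^{\ot n}.
\end{align*}
\end{prop}
\begin{proof}
Put $t=\tilde\xi_V\inv$. Using \eqref{Fdb} for $V\du$, then \eqref{Fpiv}, then \eqref{dual}, we get
\begin{align*}
\xi\inv\FF(\bdb_V)&=\bigl(\FF(V\du)\ot\FF(j_V\inv)\tilde\xi_{V\du}\inv\bigr)\db_{\FF(V\du)}\\
&=\bigl(\FF(V\du)\ot j_{\FF(V)}\inv t\du\bigr)\db_{\FF(V\du)}=(t\ot\FF(V))\bdb_{\FF(V)} .
\end{align*}
Write $f=(V\ot a)\db_V$ and $b=\FF(a)t$. By \eqref{Fdb}, Lemma \ref{rule} and the last display,
\[\xi\inv\FF(f)=(\FF(V)\ot b)\db_{\FF(V)},\qquad \xi\inv\FF\bigl(E_{VW}(f)\bigr)=(b\ot\FF(V))\bdb_{\FF(V)} .\]
The first claim is now Lemma \ref{rule} in $\DD$. For the second, take $W=V^{\ot(n-1)}$ and apply that lemma to $\xi^{(n-1)}b$ instead of $b$. It remains to note that $\xi^{(n)}\FF(\Phi^{(n)})=\Phi^{(n)}(\xi^{(n-1)}\ot\FF(V))\xi\inv$, by induction from the associativity axiom for $\xi$.
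\end{proof}

\begin{cor}
A $k$-linear monoidal equivalence $\FF$ that preserves the pivotal structure satisfies $\nu_{n,r}(\FF(V))=\nu_{n,r}(V)$ for all $V$, $n$ and $r$.
\end{cor}
\begin{proof}
The linear isomorphism $f\mapsto\xi^{(n)}\FF(f)$ conjugates $E_V^{(n)}$ into $E_{\FF(V)}^{(n)}$.
\end{proof}

\section{The order of $E$ and the values of the indicators}

It costs nothing to let the tensor factors differ. We write $E$ for the rotation that moves the first factor to the end.

\begin{thm}\label{main}
In any pivotal category $\CC$, the composite of the $n$ rotations
\[\CC(I,V_1\ot\dots\ot V_n)\xrightarrow{E}\CC(I,V_2\ot\dots\ot V_n\ot V_1)\xrightarrow{E}\cdots\xrightarrow{E}\CC(I,V_1\ot\dots\ot V_n)\]
is the identity. In particular $(E_V^{(n)})^n=\id$.

If $\CC$ is linear over an algebraically closed field $k$ of characteristic zero, and $\omega\in k$ is a primitive $n$-th root of unity, then
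\[\nu_{n,r}(V)\in\mathbb Z[\omega]\qquad\text{and}\qquad\nu_{n,n-r}(V)=\overline{\nu_{n,r}(V)},\]
where the bar is the automorphism $\omega\mapsto\omega\inv$ of $\mathbb Q(\omega)$.
\end{thm}
\begin{proof}
For arbitrary objects $P$ and $Q$, define
\begin{align*}
\lambda_i&\colon\CC(V_i\du\ot P,Q)\to\CC(P,V_i\ot Q),&\lambda_ib&=(V_i\ot b)(\db_{V_i}\ot P),\\
\rho_i&\colon\CC(P\ot V_i\du,Q)\to\CC(P,Q\ot V_i),&\rho_ib&=(b\ot V_i)(P\ot\bdb_{V_i}).
\end{align*}
For $P=I$, Lemma \ref{rule} says $E\lambda_i=\rho_i$. For $b\colon V_l\du\ot P\ot V_i\du\to Q$ we have
\[\rho_i\lambda_lb=(V_l\ot b\ot V_i)(\db_{V_l}\ot P\ot\bdb_{V_i})=\lambda_l\rho_ib .\]
So a rotation changes the leading $\lambda_i$ of a word into $\rho_i$, which then passes through the remaining $\lambda$'s. With $X$ and $Y$ as in Section 1, for any $a\colon Y\to I$ the $n$ rotations therefore act by
\[\lambda_1\cdots\lambda_na\;\mapsto\;\lambda_2\cdots\lambda_n\rho_1a\;\mapsto\;\lambda_3\cdots\lambda_n\rho_2\rho_1a\;\mapsto\;\cdots\;\mapsto\;\rho_n\cdots\rho_1a .\]
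Given $f\colon I\to X$, take $a=f\du\zeta$, and put $J=j_{V_1}\ot\dots\ot j_{V_n}$. By \eqref{zeta} and \eqref{dual}, the two ends of this chain are
\begin{align*}
\lambda_1\cdots\lambda_na&=(X\ot a)\,c(V_1,\dots,V_n)=(X\ot f\du)\db_X=f,\\
\rho_n\cdots\rho_1a&=(a\ot J\inv)\,c(V_n\du,\dots,V_1\du)=(a\ot(\zeta'J)\inv)\db_Y=(\zeta'J)\inv a\du .
\end{align*}
Since $a\du=\zeta\du f\bidu$, the last expression is $j_X\inv f\bidu$ by \eqref{mon}. This equals $f$ by naturality of $j$, proving the first assertion.

In the linear case, the eigenvalues of $E_V^{(n)}$ are consequently powers $\omega^{m_i}$ of $\omega$. Hence $\nu_{n,r}(V)=\sum_i\omega^{rm_i}$ and $\nu_{n,n-r}(V)=\sum_i\omega^{-rm_i}$.
\end{proof}

\section{Frobenius-Schur endomorphisms}

Now let $\CC$ be a semisimple $k$-linear rigid monoidal category, not necessarily pivotal. As in \cite{NS}, simple objects have endomorphism ring $k$ and $I$ is simple. Right duals then exist as well (cf.\ \cite[\S2.1]{ENO}).

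Fix $n\ge1$ and an object $V$, and put $W=V^{\ot(n-1)}$. Choose a right dual $R$ of $W$, with structure maps $d\colon I\to R\ot W$ and $e\colon W\ot R\to I$. By semisimplicity there are bases $q_i$ of $\CC(I,V^{\ot n})$ and $p_i$ of $\CC(V^{\ot n},I)$ with $p_iq_l=\delta_{il}$.

\begin{defn}
The $n$-th \emph{Frobenius-Schur endomorphism} of $V$ is
\begin{equation}\label{FSdef}
\FS_V=\sum_i(V\ot e)(q_i\ot R)(R\ot p_i)(d\ot V).
\end{equation}
\end{defn}

This is \cite[Definition 7.2]{NS} written in bases: the map used there to move the trivial component of $V^{\ot n}$ past $R$ is $\sum_i(q_i\ot R)(R\ot p_i)$. The sum does not depend on the dual bases chosen. The next lemma removes the right dual from the description.

\begin{lem}
$\FS_V$ is the unique endomorphism of $V$ such that
\begin{equation}\label{FSchar}
\ev_V(V\du\ot\FS_V)=\sum_ip_i\bigl(A(q_i)\ot V\bigr).
\end{equation}
\end{lem}
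\begin{proof}
Put $h_i=(R\ot p_i)(d\ot V)$, so that $e(W\ot h_i)=p_i$ by a triangle identity. By the definition of $A$, the $i$-th term of \eqref{FSdef} contributes $e(A(q_i)\ot h_i)=p_i(A(q_i)\ot V)$ to the left side. Uniqueness holds because $g\mapsto\ev_V(V\du\ot g)$ is injective.
\end{proof}

If $\CC$ is pivotal, the \emph{pivotal traces} of $g\colon V\to V$ are
\[\ptrl(g)=\ev_V(V\du\ot g)\bdb_V,\qquad\ptrr(g)=\ev_{V\du}(j_Vg\ot V\du)\db_V,\]
and $\CC$ is \emph{spherical} if they always agree.

\begin{thm}
If $\CC$ is semisimple and pivotal, then $\nu_n(V)=\ptrl(\FS_V)$. If $\CC$ is moreover spherical, then $\nu_n(V\du)=\nu_n(V)$.
\end{thm}
\begin{proof}
Compose \eqref{FSchar} with $\bdb_V$. By Lemma \ref{rule} the result is
\[\ptrl(\FS_V)=\sum_ip_iE_V^{(n)}(q_i)=\nu_n(V).\]

For the second claim we dualize, as in \cite{NS}. The duality functor reverses composition and, up to the coherent isomorphisms $\zeta$, tensor products. It therefore takes \eqref{FSdef} to
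\[(\FS_V)\du=\sum_i(V\du\ot d\du)(p_i\du\ot R\du)(R\du\ot q_i\du)(e\du\ot V\du).\]
Here $e\du$ and $d\du$ make $R\du$ a right dual of $(V\du)^{\ot(n-1)}$, and the $p_i\du$ and $q_i\du$ are dual bases by full faithfulness. So $(\FS_V)\du=\FS_{V\du}$.

Next, rotating $\db_V$ twice gives $(j_V\inv\ot V\du)\bdb_{V\du}$ by Lemma \ref{rule}, and gives $\db_V$ by Theorem \ref{main}. Together with \eqref{dual} this yields $\ptrl(g\du)=\ev_{V\du}(j_V\ot g\du)\db_V=\ptrr(g)$ for every $g\colon V\to V$. Thus $\nu_n(V\du)=\ptrr(\FS_V)$, which equals $\nu_n(V)$ in the spherical case.
\end{proof}

\begin{prop}
In any semisimple $k$-linear rigid monoidal category, $\FS_V$ is natural in $V$.
\end{prop}
\begin{proof}
Write $V=\bigoplus_sV_s$, with injections $u_s$ and projections $v_s$, where each $V_s$ belongs to a fixed set of representatives of the simple objects. For each word $w=(s_1,\dots,s_n)$ choose dual bases $p_{w,i}$, $q_{w,i}$ for $V_{s_1}\ot\dots\ot V_{s_n}$. Then the morphisms $p_{w,i}(v_{s_1}\ot\dots\ot v_{s_n})$ and $(u_{s_1}\ot\dots\ot u_{s_n})q_{w,i}$ are dual bases for $V^{\ot n}$.

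By \eqref{dual} we have $A((u\ot g)q)=gA(q)u\du$. Hence the term of \eqref{FSchar} with index $(w,i)$ is
\[p_{w,i}\bigl(v_{s_1}u_{s_2}\ot\dots\ot v_{s_{n-1}}u_{s_n}\ot V_{s_n}\bigr)\bigl(A(q_{w,i})u_{s_1}\du\ot v_{s_n}\bigr).\]
It vanishes unless $s_1=\dots=s_n$. By \eqref{FSchar} for the $V_s$ and \eqref{dual}, the constant words contribute
\[\sum_s\ev_{V_s}(u_s\du\ot\FS_{V_s}v_s)=\ev_V\Bigl(V\du\ot\sum_su_s\FS_{V_s}v_s\Bigr).\]
Therefore $\FS_V=\sum_su_s\FS_{V_s}v_s$. So for each simple $S$, the endomorphism $\FS_V$ acts on the $S$-isotypic component of $V$ by the scalar $\FS_S$, which does not depend on $V$. Every morphism respects isotypic components, and naturality follows.
\end{proof}

\end{document}
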